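\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The scattering equations in the multi-Regge limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we find the asymptotics of all $(n-3)!$ solutions of the scattering equations in multi-Regge kinematics, and settle the conjectures of Duhr and Liu \cite{DL19}. As they predicted, the punctures are ordered in the same way as the rapidities, in every dimension and every quasi-multi-Regge limit. However, only $2^{n-4}$ solutions have the conjectured rate. The others involve fractional powers governed by weighted Motzkin paths. As an application, we deduce from the four-dimensional worldsheet formulae the multi-Regge and quasi-multi-Regge factorization of gluon and graviton tree amplitudes, for any number of particles and any helicities.
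\end{abstract}
\keywords{Scattering equations, tropical geometry, multi-Regge kinematics.}
\maketitle

\section{Introduction}

\subsection{Background}
Let $k_1,\dotsc,k_n$ be null vectors in Minkowski space whose sum is zero. The {\em scattering equations} for $n$ distinct points of $\PP^1$ are
$$\sum_{b\ne a}\frac{k_a\cdot k_b}{z_a-z_b}=0,\qquad 1\le a\le n.$$
For general momenta they have $(n-3)!$ solutions in $\CM_{0,n}$, and Cachazo, He, and Yuan \cite{CHY14} expressed the tree amplitudes of gluons and gravitons as sums over these solutions. Geyer, Lipstein, and Mason \cite{GLM14} gave formulae of the same kind adapted to dimension four. We refer to \cite{Lam24} for a mathematical introduction.

Individual solutions are understood only in special regimes. There is a region in which all of them are real \cite{CMZ17}, and their soft limits have been studied by tropical methods \cite{ABF23}. The regime relevant to high-energy collisions is the {\em multi-Regge limit}, in which two particles collide and the produced particles are strongly ordered in rapidity. If only groups of particles are strongly ordered then the limit is called {\em quasi-multi-Regge}.

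In these limits, amplitudes are expected to factor into universal blocks, one for each group. The multi-Regge formulae were obtained by physical arguments by Kuraev, Lipatov, and Fadin for gluons \cite{KLF76}, and by Lipatov for gravitons \cite{Lip82}. Del Duca \cite{DD95} derived the gluon formula from the Parke--Taylor amplitudes. Duhr and Liu \cite[\S\S1, 2.2]{DL19} state the general factorization as a conjecture, proved for all $n$ only for the simplest helicities.

On the basis of numerical experiments, Duhr and Liu conjectured that all solutions of the scattering equations follow the hierarchy of the rapidities, and predicted the precise rate. Assuming this, they solved the four-dimensional equations to leading order and derived the factorization for gluons. Under the same assumption, Liu \cite{Liu19} derived the multi-Regge factorization for gravitons, leaving the quasi-multi-Regge case open.

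\subsection{The results and the approach}
Our first result is the {\em Hierarchy} theorem (Theorem~\ref{thm:hierarchy}). It asserts that in any quasi-multi-Regge limit the punctures of every solution are ordered as the rapidities are. It holds in any dimension and requires no genericity.

Our second result is the {\em Correspondence} theorem (Theorem~\ref{thm:correspondence}), which describes all solutions in the multi-Regge limit with generic transverse momenta. If $\eps_j$ is the ratio of two consecutive light-cone momenta then the ratio of the corresponding punctures has order $\eps_j^{1/h_j}$, where the positive integers $h_j$ form a Motzkin path. We count the solutions for each path and compute their leading coefficients. The rate predicted in \cite{DL19} corresponds to the constant path, which carries only $2^{n-4}$ solutions. Thus, Conjectures 1 and 2 of \cite{DL19} are false, already for $n=6$.

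The derivations of \cite{DL19,Liu19} therefore omit most of the solutions. Our third result, the {\em Factorization} theorem (Theorem~\ref{thm:factorization}), shows that their conclusions are nevertheless correct, and extends them to gravitons in quasi-multi-Regge limits. Here we take the formulae of \cite{GLM14} as the definition of the amplitudes, and compute the exact order of the contribution of every solution.

The proofs use the standard reformulation of the scattering equations as the nullity of a vector-valued rational function, see e.g., \cite{CHY13}. In light-cone coordinates it reads $AB=Y\cdot Y$. The residues of $A\,dz/z$ and $B\,dz/z$ at the produced particles are positive, and this forces the hierarchy. The discrete invariant of a solution is the way the zeros of $Y\cdot Y$ are shared between $A$ and $B$. Once it is fixed, the equations become a deformation of an isogeny of tori, and the number of solutions is the degree of the isogeny. This lifting technique was used by Tyomkin \cite{Tyo17} for rational curves with cross-ratio constraints. The weights that appear are those of Fran\c{c}on--Viennot and Flajolet \cite{FV79,Fla80}. The solutions with the constant path in dimension four, and the values of the dominant terms of the amplitudes, were first found in \cite{DL19,Liu19}.

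\section{Preliminaries}

\subsection{Conventions and notation}
\subsubsection{Kinematics}
Let $n=N+2$ with $N\ge2$. The incoming particles are labelled $0$ and $\infty$, and the produced ones $1,\dotsc,N$. In \cite{DL19} the labels are $1,2$ and $3,\dotsc,n$ respectively. We write vectors in $D$-dimensional Minkowski space as $k=(k^+,k^-;k^\perp)$, with $k^2=k^+k^--|k^\perp|^2$.

The kinematic data consist of numbers $p_i>0$ and non-zero vectors $v_i\in\RR^{D-2}$, $1\le i\le N$, such that $\sum v_i=0$. Set $m_i:=|v_i|^2/p_i$, $P:=\sum p_i$, $M:=\sum m_i$, and $s:=PM$. The momenta are
$$k_i=(p_i,m_i;v_i),\qquad k_0=(0,-M;0),\qquad k_\infty=(-P,0;0).$$
We also set
$$\eps_j:=p_{j+1}/p_j\quad(1\le j<N),\qquad q_j:=v_1+\dots+v_j\quad(0\le j\le N).$$
The vectors $v_i$ are called {\em generic} if $q_{j-1}$ and $q_j$ are linearly independent for all $1<j<N$.

\subsubsection{The limits}
Let $Z\subseteq\{1,\dotsc,N-1\}$. Cutting $\{1,\dotsc,N\}$ after each $j\in Z$, we obtain intervals called {\em clusters}. A sequence of kinematic data is {\em quasi-multi-Regge with cuts $Z$} if each $v_i$ tends to a non-zero vector, $\eps_j\to0$ for $j\in Z$, and $\eps_j$ has a finite non-zero limit for $j\notin Z$. The multi-Regge limit is the case $Z=\{1,\dotsc,N-1\}$. We write $f\asymp g$ if $|f/g|$ is bounded away from $0$ and $\infty$.

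\subsection{The equations}
Put $z_0=0$ and $z_\infty=\infty$. A {\em solution} is a collection of distinct $z_1,\dotsc,z_N\in\CC^\times$, considered up to a common factor, such that
$$\sum_{0\le l\le N,\ l\ne i}\frac{k_i\cdot k_l}{z_i-z_l}=0\qquad\text{for all } 0\le i\le N.$$
We denote the set of solutions by $\CW$, and use the coordinates $x_j:=z_{j+1}/z_j$.

Set $K(z):=\sum_{i=0}^Nk_i/(z-z_i)$. The function $K^2$ vanishes at infinity and has at most simple poles, whose residues are twice the sums above. Thus, the equations are equivalent to $K^2=0$. The components of $zK$ are
$$A(z):=\sum_{i=1}^N\frac{p_iz}{z-z_i},\qquad B(z):=\sum_{i=1}^N\frac{m_iz_i}{z-z_i},\qquad Y(z):=\sum_{i=1}^N\frac{v_iz}{z-z_i}.$$
Extending the scalar product bilinearly, we can therefore write the equations as
\begin{equation}\label{eq:null}
AB=Y\cdot Y.
\end{equation}

\subsection{The conjectures}
The predictions of \cite[\S3.2]{DL19} are as follows.
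\begin{itemize}
\item[(H)] For every solution, the points $z_i$ have the same hierarchy as the $p_i$.
\item[(R)] For every solution, normalized so that $z_1\asymp p_1$, one has $z_i=O(p_i)$.
\end{itemize}
Here (H) is the Main Conjecture and (R) is Conjecture 2. In dimension four there are auxiliary variables $t_i$. Conjecture 1 is a version of (R) that includes them, and the last clause of the Main Conjecture is a version of (H) for them. We discuss these in \S\ref{subsec:four}.

\subsection{A toy example}\label{subsec:toy}
Let $n=6$, let the $v_i$ be generic, and let all $\eps_j\to0$. By Theorem~\ref{thm:realization} below, four solutions satisfy $x_j\asymp\eps_j$ for all $j$. The remaining two satisfy
$$x_1\sim-\eps_1,\qquad x_2\sim\pm\sqrt{-1}\,\frac{|q_2|}{|v_3|}\sqrt{\eps_2},\qquad x_3\sim-\frac{|v_4|^2}{|v_3|^2}\,\eps_3,$$
and so obey (H) but not (R). The square root has a simple origin. For $|z_3|\ll|z|\ll|z_2|$, the first-order terms of $A$ and $B$ cancel, leaving $A\sim-p_2z^2/z_2^2$ and $B\sim m_3z_3^2/z^2$. Thus, \eqref{eq:null} becomes $-p_2m_3x_2^2\sim|q_2|^2$.

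\section{Tropicalization}

\subsection{The hierarchy}

\begin{thm}[Hierarchy]\label{thm:hierarchy}
Consider a quasi-multi-Regge sequence with cuts $Z$, and choose any solution for each of its members. Then

(1) $x_j\to0$ for $j\in Z$, and $x_j\asymp1$ for $j\notin Z$.

(2) If $j\in Z$ and $\lim q_j\ne0$ then every subsequence has a further subsequence along which $x_j^h\asymp\eps_j$ for some integer $1\le h\le\min\{j,N-j\}$.
\end{thm}

\begin{proof}
We may pass to subsequences freely, so assume that all ratios $z_i/z_l$ converge in $\PP^1$. Let $G_1,\dotsc,G_\nu$ be the classes of the relation $z_i\asymp z_l$, in decreasing order of $|z_i|$. For each $g$, let $\tau_g$ be one of the points $z_i$ with $i\in G_g$.

Normalize the coefficient vectors of the numerator and the denominator of $A(\tau_g\zeta)$, and pass to a subsequence. This gives constants $c_g>0$ such that $A(\tau_g\zeta)/c_g$ converges to a non-zero rational function, locally uniformly outside a finite set. The function $Y(\tau_g\zeta)$ converges outside a finite set by its definition. Hence so does $c_gB(\tau_g\zeta)$, by \eqref{eq:null}.

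Let $i\in G_g$ and $\zeta_i:=\lim z_i/\tau_g$. The forms $A\,dz/z$ and $B\,dz/z$ have residues $p_l$ and $m_l$ at $z_l$, and these are positive. Integrating the forms over a small circle around $\zeta=\zeta_i$, we obtain $p_i=O(c_g)$ and $m_i=O(1/c_g)$. Since $p_im_i\asymp1$, it follows that
\begin{equation}\label{eq:pc}
p_i\asymp c_g\qquad\text{for all } i\in G_g.
\end{equation}
Integrating $A\,dz/z$ over a small circle around $\zeta=0$ gives $c_{g+1}=O(c_g)$.

We claim that $c_{g+1}/c_g\to0$. Fix a small $\delta>0$, and consider the annulus
\begin{equation}\label{eq:annulus}
|\tau_{g+1}|/\delta\le|z|\le\delta|\tau_g|.
\end{equation}
On its outer boundary $A\asymp c_g$ and $B=O(1/c_g)$, and on its inner boundary the same holds with $c_{g+1}$. The functions $A,B,Y$ are holomorphic on the annulus. With $G:=G_1\cup\dots\cup G_g$, their constant Laurent coefficients are
$$P':=\sum_{i\notin G}p_i,\qquad -M':=-\sum_{i\in G}m_i,\qquad -q:=-\sum_{i\in G}v_i.$$
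Suppose that $c_{g+1}\asymp c_g$ along a subsequence. Then $P'\asymp c_g$ and $M'\asymp1/c_g$. By Cauchy's estimates, on the circle $|z|^2=|\tau_g\tau_{g+1}|$ we have
$$A=P'+o(c_g),\qquad B=-M'+o(1/c_g),\qquad Y=-q+o(1).$$
Thus, \eqref{eq:null} gives $P'M'+|q|^2\to0$. This is impossible, since $P'M'$ is positive and bounded away from zero. The claim and \eqref{eq:pc} show that $G_1,\dotsc,G_\nu$ are the clusters in their natural order, which proves (1).

For (2), let $j$ be the cut that follows $G_g$. On \eqref{eq:annulus} we have $Y=-q_j+O(\delta)$. So, for small $\delta$, the function $Y\cdot Y$ has positive real part there, and $A$ has no zeros there. Let $h$ be the number of zeros minus the number of poles of $A$ in the disc bounded by the inner circle. We may assume that $h$ is constant. After halving $\delta$, the modulus of $A/z^h$ varies by a bounded factor on the annulus. Hence $\eps_j\asymp c_{g+1}/c_g\asymp x_j^h$, and $h\ge1$ by (1).

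The function $A$ has $j$ poles outside the disc, so $h\le j$. Inside the disc, $Y\cdot Y$ has $N-j$ double poles, and therefore $2(N-j)$ zeros by the argument principle. The zeros of $A$ are among them, and $A$ has $N-j$ poles there. Thus, $h\le N-j$.
\end{proof}

\subsection{The tropicalization map}
{\em From now on the vectors $v_i$ are fixed and generic, and all $\eps_j$ are sufficiently small.} By Theorem~\ref{thm:hierarchy}, we may then assume that the points $x$ of all solutions belong to any prescribed neighborhood of $0\in\CC^{N-1}$.

For $1<j<N$, let $\xi_j^+,\xi_j^-$ be the roots of $(q_j-\zeta q_{j-1})\cdot(q_j-\zeta q_{j-1})$. By genericity they are non-real and conjugate, so $0,1,\xi_j^+,\xi_j^-$ are distinct.

\begin{lem}\label{lem:zeros}
There exist a polydisc $\DD\subset\CC^{N-1}$ centered at $0$ and holomorphic functions $\eta_j^\pm$ on $\DD$, with $\eta_j^\pm(0)=\xi_j^\pm$, such that for $x\in\DD\cap(\CC^\times)^{N-1}$ the points $0$, $z_i$, and $w_j^\pm:=z_j\eta_j^\pm(x)$ are distinct, and
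\begin{equation}\label{eq:YY}
Y\cdot Y=c\,z^2\,\frac{\prod_{1<j<N}(z-w_j^+)(z-w_j^-)}{\prod_i(z-z_i)^2},\qquad c\ne0.
\end{equation}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:Yloc}
Y(z_j\zeta)=\sum_{i<j}\frac{v_i\,\zeta x_i\cdots x_{j-1}}{\zeta x_i\cdots x_{j-1}-1}+\frac{v_j\zeta}{\zeta-1}+\sum_{i>j}\frac{v_i\,\zeta}{\zeta-x_j\cdots x_{i-1}}.
\end{equation}
This function is holomorphic near $(\zeta,x)=(\xi_j^\pm,0)$, and equals $(q_j-\zeta q_{j-1})/(\zeta-1)$ at $x=0$. The implicit function theorem gives the zeros $w_j^\pm$ of $Y\cdot Y$, and all the points are distinct for small $x$. Since $Y$ vanishes at $0$ and $\infty$, the function $z^{-2}\prod(z-z_i)^2\,Y\cdot Y$ is a polynomial of degree at most $2N-4$. It does not vanish at $z_1$, and we have found $2N-4$ roots of it.
\end{proof}

We say that the points $z_j$ and $w_j^\pm$ have {\em level} $j$.

\begin{defin}
A {\em type} is a set $S$ of $N-2$ of the $2N-4$ symbols $w_j^\pm$. Its {\em heights} are
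$$h_j:=2+\#\{w\in S\text{ of level}>j\}-(N-j),\qquad 0\le j<N.$$
The type is {\em admissible} if $h_j\ge1$ for all $1\le j<N$. We denote the set of admissible types by $\CW^\tr$.
\end{defin}

Notice that $h_0=0$ and $h_1=h_{N-1}=1$, and that $S$ has $1+h_{j-1}-h_j$ elements of level $j$.

Consider a solution. The function $A$ has $N$ simple poles and $A(\infty)=P$. The function $B$ has no other poles, and $B(0)=-M\ne0$. Hence, by \eqref{eq:null} and \eqref{eq:YY}, there is a unique type $S$ such that
\begin{equation}\label{eq:A}
A=Pz^2\,\frac{\prod_{w\in S}(z-w)}{\prod_i(z-z_i)}.
\end{equation}
The height $h_j$ is the integer $h$ from the proof of Theorem~\ref{thm:hierarchy} (2), so $S$ is admissible when $\eps$ is small. We obtain the {\em tropicalization map} $\Tr\colon\CW\to\CW^\tr$. In tropical terms, the marked curve degenerates to a chain with bounded edges of lengths $-\log|x_j|$, and the heights are the slopes of $\log|A|$ along these edges.

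\section{Realization}

For a type $S$, set $\Phi_j(\zeta):=\prod_{w_j^\pm\in S}(\zeta-\xi_j^\pm)$, so that $\Phi_1=\Phi_N=1$, and set
$$\theta_j:=-\frac{\Phi_j(0)\,\Phi_{j+1}(1)}{\Phi_j(1)}\in\CC^\times,\qquad 1\le j<N.$$

\begin{thm}[Realization]\label{thm:realization}
The fiber of $\Tr$ over an admissible type $S$ consists of exactly $\prod_{j=1}^{N-1}h_j$ solutions. They are given by convergent power series in the $\eps_j^{1/h_j}$, and satisfy
$$x_j=(\eps_j/\theta_j)^{1/h_j}\,(1+o(1))\qquad\text{as }\eps\to0.$$
Each choice of the roots occurs exactly once.
\end{thm}

\subsection{The equations of a given type}
Set
$$\pi_i:=z_i\,\frac{\prod_{w\in S}(z_i-w)}{\prod_{1\le l\le N,\ l\ne i}(z_i-z_l)},\qquad \Theta_j:=\frac{\pi_{j+1}}{\pi_j}.$$
These are functions of $x$ that do not involve the $p_i$.

\begin{lem}\label{lem:fiber}
A point $x\in\DD\cap(\CC^\times)^{N-1}$ is a solution of type $S$ if and only if $\Theta(x)=\eps$.
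\end{lem}

\begin{proof}
If \eqref{eq:A} holds then, taking the residues of $A/z$, we get $p_i=P\pi_i$.

Conversely, assume that $p_i=c\pi_i$ for all $i$. Then $A/z$ and $cz\prod_S(z-w)/\prod(z-z_i)$ have the same poles and residues and vanish at infinity. Hence they are equal, and \eqref{eq:A} holds. By \eqref{eq:YY}, the function $Y\cdot Y/A$ vanishes at infinity, and its only poles are simple poles at the $z_i$, with residues $z_i|v_i|^2/p_i=m_iz_i$. Thus, it is equal to $B$.
\end{proof}

\subsection{The leading monomials}\label{subsec:monomials}
For functions of $z_1,\dotsc,z_N$, we write $f\approx g$ if $f/g$ is a holomorphic function of $x$ near $0$ whose value at $0$ is $1$. We say that $f$ has {\em order $e_j$ in $x_j$} if $f\approx cz_1^e\prod_jx_j^{e_j}$ for some $c\ne0$ and some integer $e$.

A point of level $l$ has order $1$ in $x_j$ if $l>j$, and order $0$ otherwise. If the level of $w$ is smaller than that of $w'$ then $w-w'\approx w$. If $w\ne w'$ have the same level $l$ then $w-w'\approx cz_l$ with $c\ne0$. Thus:
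\begin{equation}\label{eq:rule}
\text{$w-w'$ has order $1$ in $x_j$ if both levels exceed $j$, and order $0$ otherwise.}
\end{equation}

\begin{lem}\label{lem:theta}
$\Theta_j\approx\theta_jx_j^{h_j}$.
\end{lem}

\begin{proof}
Collecting the factors of $\pi_i$ according to their levels, we obtain
$$\pi_i\approx\Phi_i(1)\,z_i^{h_{i-1}}\prod_{l<i}\left(-\Phi_l(0)\,z_l^{h_{l-1}-h_l}\right).$$
It remains to divide the expression for $i=j+1$ by the one for $i=j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realization}}
By Lemma~\ref{lem:theta}, there are holomorphic functions $y_j\approx\theta_j^{1/h_j}x_j$ such that $\Theta_j=y_j^{h_j}$. They form a system of coordinates on a neighborhood of $0$, and for small $\eps$ this neighborhood contains all solutions. By Lemma~\ref{lem:fiber}, the fiber of $\Tr$ is given there by the equations $y_j^{h_j}=\eps_j$, and the theorem follows. \qed

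\section{Correspondence}

By a {\em path} we mean a sequence of positive integers $h_1,\dotsc,h_{N-1}$ such that $h_1=h_{N-1}=1$ and $|h_j-h_{j-1}|\le1$. Its {\em weight} is $2^\ell\prod h_j$, where $\ell$ is the number of indices $1<j<N$ with $h_j=h_{j-1}$.

\begin{thm}[Correspondence]\label{thm:correspondence}
For generic $v_i$ and small $\eps$, every solution satisfies $x_j\asymp\eps_j^{1/h_j}$ for some path $(h_j)$. The number of solutions with a given path is equal to its weight, and the sum of the weights is $(n-3)!$.
\end{thm}

\begin{proof}
An admissible type is determined by its path together with a choice of one of $w_j^\pm$ for each $j$ with $h_j=h_{j-1}$. Hence the first two assertions follow from Theorem~\ref{thm:realization}.

The sum of the weights is classical \cite{FV79,Fla80}, and can be found as follows. The operator $\partial:=(1+t)^2\frac{d}{dt}$ maps $t^h$ to $h(t^{h-1}+2t^h+t^{h+1})$. Thus, the sum is the constant term of $\partial^{N-1}t=(N-1)!\,(1+t)^N$.
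\end{proof}

\begin{cor}
In the multi-Regge limit with generic $v_i$, exactly $2^{n-4}$ solutions satisfy {\rm(R)}. In particular, {\rm(R)} is false for all $n\ge6$ and $D\ge4$.
\end{cor}

\begin{proof}
If $z_1\asymp p_1$ then $z_i/p_i\asymp\prod_{j<i}\eps_j^{1/h_j-1}$. This is bounded for all $i$ if and only if all $h_j=1$.
\end{proof}

\begin{rem}
(i) The paths $h_l=\min\{l,N-l,h\}$ show that every exponent allowed by Theorem~\ref{thm:hierarchy} (2) occurs.

(ii) In \cite[(3.8)]{DL19}, the multi-Regge hierarchy is stated for the real and the imaginary parts separately. By Theorem~\ref{thm:realization}, the arguments of the $z_i/z_1$ have finitely many limits. So if the argument of $z_1$ is fixed and avoids a finite set then ${\rm Re}(z_i)\asymp{\rm Im}(z_i)\asymp z_i$, and that statement holds too.
\end{rem}

\subsection{The four-dimensional case}\label{subsec:four}
In the rest of the paper $D=4$, and we view the $v_i$ and $q_j$ as complex numbers. Then $Y\cdot Y=z^2R\wt R$, where
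$$R:=\sum_a\frac{v_a}{z-z_a},\qquad \wt R:=\sum_a\frac{\bar v_a}{z-z_a}.$$
We choose the signs so that $\xi_j^+=\xi_j:=q_j/q_{j-1}$. Then
$$R=\mu\,\frac{\prod(z-w_j^+)}{\prod(z-z_a)},\quad \wt R=\wt\mu\,\frac{\prod(z-w_j^-)}{\prod(z-z_a)},\quad\text{where } \mu:=\sum v_az_a,\ \ \wt\mu:=\sum\bar v_az_a.$$

Fix a partition $\{1,\dotsc,N\}=\fP\sqcup\fN$ with $r:=|\fN|\le N-2$. From now on $i$ runs over $\fP$, $I$ over $\fN$, and $a$ over both. For variables $u_a,g_a$, set
\begin{align*}
L_1&:=-1+\sum_I\frac{g_I}{z-z_I}, & L_2&:=-\frac1z+\sum_I\frac{u_Iv_I}{z-z_I},\\
\wt L_1&:=\sum_i\frac{g_i}{z-z_i}, & \wt L_2&:=\sum_i\frac{u_i\bar v_i}{z-z_i},
\end{align*}
and
$$F_i:=u_iL_1(z_i),\quad G_i:=\frac{g_iL_2(z_i)}{v_i},\quad F_I:=u_I\wt L_1(z_I),\quad G_I:=\frac{g_I\wt L_2(z_I)}{\bar v_I}.$$
The {\em four-dimensional scattering equations}, for $u_a$ and distinct $z_a\in\CC^\times$, are
\begin{equation}\label{eq:four}
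F_a=G_a=1\quad\text{for all $a$, where } g_a=p_au_a.
\end{equation}
These are the equations \cite[(2.4)]{DL19} in the gauge \cite[(3.5)]{DL19}, cf.\ \cite[(23)]{Liu19}. There $P=M=\kappa$, the set $\fN$ also includes both incoming particles, and the variables are $t_i=u_i\sqrt{p_i/\kappa}$ and $t_I=u_I\sqrt{p_I\kappa}$.

Let $S$ be a type that contains exactly $r$ of the points $w_j^-$. We denote by $\alpha$ (resp.\ $\gamma$) the points $w_j^-$ that belong (resp.\ do not belong) to $S$, and by $\beta$ (resp.\ $\alpha'$) the points $w_j^+$ that belong (resp.\ do not belong) to $S$. There are $r$ points of each of the kinds $\alpha,\alpha'$, and $N-2-r$ of each of the kinds $\beta,\gamma$. Products below run over all points of the indicated kinds. Set $\omega:=\prod z_I/\prod\alpha'$.

\begin{prop}\label{prop:four}
The solutions of \eqref{eq:four} correspond bijectively to the elements of $\CW$ whose type contains exactly $r$ of the points $w_j^-$. For such a solution,
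\begin{equation}\label{eq:L}
\begin{aligned}
L_1&=-\frac{\prod(z-\alpha)}{\prod(z-z_I)}, &\qquad L_2&=-\frac{\omega}{z}\,\frac{\prod(z-\alpha')}{\prod(z-z_I)},\\
\wt L_1&=-\frac{\mu z}{\omega}\,\frac{\prod(z-\beta)}{\prod(z-z_i)}, & \wt L_2&=-\wt\mu\,\frac{\prod(z-\gamma)}{\prod(z-z_i)}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{eq:four}. Comparing the residues at the $z_a$, we obtain
$$L_1\wt L_1=A/z,\qquad L_1\wt L_2=\wt R,\qquad L_2\wt L_1=R,\qquad L_2\wt L_2=B/z.$$
In the last two identities both sides are $O(z^{-2})$ at infinity, so the residues at $0$ agree as well. Hence \eqref{eq:null} holds.

The function $L_1$ has $r$ finite zeros. They differ from the $z_i$, so they are zeros of $\wt R$. Similarly, $zL_2$ has $r$ zeros. They are finite since $\mu\approx v_1z_1$ is not zero, and they are zeros of $R$. Together with $L_1(\infty)=(zL_2)(0)=-1$, this gives \eqref{eq:L}.

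Conversely, for any $z_a$ with small $x$, define the four functions by \eqref{eq:L}. They have the required form, so their residues define non-zero $u_a$ and $g_a$. Taking residues in $L_1\wt L_2=\wt R$ and $L_2\wt L_1=R$ gives $F_a=G_a=1$. The residue of $L_1\wt L_1$ at $z_a$ is then
\begin{equation}\label{eq:gu}
g_a/u_a=(\mu/\omega)\,\pi_a,
\end{equation}
which is homogeneous of degree one in $z$. Thus, if $\Theta(x)=\eps$ then exactly one rescaling of the $z_a$ satisfies $g_a=p_au_a$ for all $a$.
\end{proof}

Conjecture 1 of \cite{DL19} predicts that $z_a=O(p_a)$ and $u_a=O(1)$ if $1,N\in\fP$. The last clause of their Main Conjecture predicts that the $t_i$ have the same hierarchy as the $p_i$, and likewise for the $t_I$.

\begin{cor}
Both predictions fail for $n=6$.
\end{cor}

\begin{proof}
Take $\fN=\{2\}$ and $S=\{w_2^+,w_3^-\}$, so that $x_j\asymp\eps_j$ for all $j$. Then $u_i=1/L_1(z_i)=-(z_i-z_2)/(z_i-w_3^-)$. Hence $u_1\asymp1$ and $u_3\asymp1/\eps_2$. Furthermore, $(t_3/t_1)^2\asymp\eps_1/\eps_2$, which does not tend to zero if $\eps_2\le\eps_1$.
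\end{proof}

\section{Factorization}

Assign helicities to all $n$ particles, so that at least two are negative and at least two are positive. The remaining amplitudes vanish. If the particle $0$ is positive, let $i_0$ be the last negative produced particle. If $\infty$ is positive, let $i_\infty$ be the first one. Let $\fN$ be the set of negative produced particles other than $i_0,i_\infty$, and let $\fP$ be its complement in $\{1,\dotsc,N\}$. Set
$$\rho_0:=\frac{u_{i_0}g_{i_0}}{Mz_{i_0}^2},\qquad \rho_\infty:=\frac{u_{i_\infty}g_{i_\infty}}{P}.$$
Let $\rho$ be $1$, $\rho_0$, $\rho_\infty$, or $\rho_0\rho_\infty(1-z_{i_0}/z_{i_\infty})^2$, according to whether the set of positive incoming particles is $\emptyset$, $\{0\}$, $\{\infty\}$, or $\{0,\infty\}$.

Let $H$ and $\wt H$ be the symmetric matrices with zero row sums, indexed by $\fN\cup\{0,\infty\}$ and by $\fP$, whose off-diagonal entries are
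\begin{gather*}
H_{II'}=\frac{g_Iu_{I'}v_{I'}-g_{I'}u_Iv_I}{z_I-z_{I'}},\quad H_{0I}=-\frac{g_I}{z_I},\quad H_{\infty I}=u_Iv_I,\quad H_{0\infty}=-1,\\
\wt H_{ii'}=\frac{g_iu_{i'}\bar v_{i'}-g_{i'}u_i\bar v_i}{z_i-z_{i'}}.
\end{gather*}
Denote by $\det'$ the principal minor obtained by deleting one index, and set
$$X:={\det}'H\prod_I\frac{z_I}{u_Ig_I},\qquad \wt X:={\det}'\wt H\prod_i\frac{z_i}{u_ig_i},\qquad J:=\det\frac{\partial(F,G)}{\partial(\log u,\log z)},$$
where $J$ is computed for fixed $p$. The color-ordered gluon amplitude $\CA$, for the order $0,\infty,1,\dotsc,N$, and the graviton amplitude $\CM$ are the following sums over the solutions of \eqref{eq:four}:
\begin{equation}\label{eq:amp}
\CA=\frac{s}{\prod v_i\prod\bar v_I}\sum\frac{\rho^2}{J\prod_j(1-x_j)},\qquad \CM=\frac{s^2}{\prod v_i\prod\bar v_I}\sum\frac{\rho^4X\wt X}{J}.
\end{equation}
Up to a conventional overall sign, these are the formulae of \cite{GLM14} in our gauge. For $\rho=1$ see \cite[(2.5)--(2.7)]{DL19} and \cite[(24)--(29)]{Liu19}. In general, $\rho$ is the square of the minor of the matrix $\big(t_at_b/(z_a-z_b)\big)$ that accounts, in the supersymmetric formulae, for exchanging the helicities of $0,\infty$ with those of $i_0,i_\infty$, cf.\ \cite[(75)]{Liu19}.

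Fix a non-empty set of cuts $Z$. We say that a quantity is {\em local} to a cluster if it depends only on the $v_a$, the helicities, and the ratios $\eps_j$ (or $x_j$) within this cluster, on the two transfers $q_j$ at its ends, and, for the first (resp.\ last) cluster, on the helicity of $\infty$ (resp.\ $0$). In particular, it depends neither on $n$ nor on the other clusters.

\begin{thm}[Factorization]\label{thm:factorization}
Let the $v_a$ be generic. Then $\CA/s$ and $\CM/s^2$ are rational functions of $\eps$, regular at $\eps=0$. Furthermore,

(1) The restriction of each of them to the subspace $\{\eps_j=0\text{ for } j\in Z\}$ is a product of rational functions local to the clusters, one for each cluster.

(2) At $\eps=0$,
$$\frac{\CA}{s}=C_\infty C_0\prod_{j=1}^{N-1}\frac{-1}{|q_j|^2}\prod_{j=2}^{N-1}V_j,\qquad \frac{\CM}{s^2}=-C_\infty^2C_0^2\prod_{j=1}^{N-1}\frac{-1}{|q_j|^2}\prod_{j=2}^{N-1}W_j.$$
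Here $C_\infty$ is $1$ if the helicities of $\infty$ and $1$ are opposite, and $0$ otherwise. The factor $C_0$ is $\bar v_N/v_N$ if the helicities of $(N,0)$ are $(+,-)$, its conjugate if they are $(-,+)$, and $0$ otherwise. If the particle $j$ is positive then
$$V_j=\frac{\bar q_{j-1}q_j}{v_j},\qquad W_j=\frac{\delta_j}{v_j}V_j,\qquad\text{where } \delta_j:=\bar q_{j-1}q_j-q_{j-1}\bar q_j,$$
and if it is negative then $V_j,W_j$ are the conjugates of these expressions.
\end{thm}

Both functions are thus regular at a general point of the subspace in (1), and their values there are the quasi-multi-Regge limits. The formulae in (2) are those of \cite{KLF76,Lip82}, in the form \cite[(2.11)]{DL19} and \cite[(4)]{Liu19}.

\subsection{The Jacobian}
Fix an admissible type $S$ as in Proposition~\ref{prop:four}. Using \eqref{eq:L} and \eqref{eq:gu}, we regard $u$, $g$, $p$, and the summands of \eqref{eq:amp} as functions of $z$.

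\begin{lem}\label{lem:sylvester}
Fix distinct points $y_a$. Let $\Lambda=-1+\sum b_I/(y-y_I)$ and $\wt\Lambda=\sum b_i/(y-y_i)$, and assume that the residues $r_a$ of $\Lambda\wt\Lambda$ are non-zero. Then
$$\det\left(\frac{\partial\log r_a}{\partial\log b_{a'}}\right)=\frac{\prod_{\Lambda(y)=0}\wt\Lambda(y)}{\prod_I\wt\Lambda(y_I)}.$$
\end{lem}

\begin{proof}
Write $\Lambda=-\phi/\phi_0$ and $\wt\Lambda=\psi/\psi_0$, where $\phi_0:=\prod(y-y_I)$ and $\psi_0:=\prod(y-y_i)$. Up to constant factors, $b_I,b_i,r_a$ are the values $\phi(y_I)$, $\psi(y_i)$, $(\phi\psi)(y_a)$, and we use these values as coordinates.

The differential of $(\phi,\psi)\mapsto\phi\psi$ is the Sylvester map $(\dot\phi,\dot\psi)\mapsto\psi\dot\phi+\phi\dot\psi$. For all monic $\phi$ of degree $r$ and all $\psi$ of degree at most $N-r$, its determinant is $c\prod_{\phi(y)=0}\psi(y)$ with the same constant $c$. For $(\phi_0,\psi_0)$ the map is diagonal, with entries $\psi_0(y_I)$ and $\phi_0(y_i)$. Hence $c=\prod\phi_0(y_i)$. Passing to logarithms divides the determinant by $\prod\psi(y_I)\prod\phi(y_i)$. It remains to notice that
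$$\prod_i\frac{\phi_0(y_i)}{\phi(y_i)}=\frac{\prod_I\psi_0(y_I)}{\prod_{\phi(y)=0}\psi_0(y)}.$$
\end{proof}

\begin{lem}\label{lem:J}
$J=(-1)^NJ_0J_1J_2$, where $J_0:=\det(\partial\log\Theta_j/\partial\log x_l)\approx\prod h_j$ and
$$J_1:=\frac{\prod(\alpha-\gamma)\prod(z_I-z_i)}{\prod(\alpha-z_i)\prod(z_I-\gamma)},\qquad J_2:=\frac1{\omega^2}\,\frac{\prod(\alpha'-\beta)\prod(z_I-z_i)}{\prod(\alpha'-z_i)\prod(z_I-\beta)}.$$
\end{lem}

\begin{proof}
Differentiating the identities $F=G=1$, which hold for $u=u(z)$ and $p=p(z)$, we get
$$J=(-1)^N\det\frac{\partial(F,G)}{\partial(\log u,\log p)}\cdot\det\frac{\partial\log p}{\partial\log z}.$$
The second determinant is $J_0$ by \eqref{eq:gu}, since $p$ is homogeneous of degree one in $z$. By Lemma~\ref{lem:theta}, $J_0\approx\prod h_j$.

In the first determinant we may replace $(\log u,\log p)$ by $(\log u,\log g)$. The matrix then splits into two blocks, since $F_i,G_I$ depend only on $u_i,g_I$, while $G_i,F_I$ depend only on $g_i,u_I$. The first block has determinant $J_1$, by Lemma~\ref{lem:sylvester} applied to $L_1,\wt L_2$. The second has determinant $J_2$, by the same lemma applied to $zL_2,z\wt L_1$ in the variable $y=1/z$.
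\end{proof}

\subsection{The gravitational determinants}
The determinants $\det'H$ and $\det'\wt H$ are known to be essentially resultants \cite{Cac13}. We need the exact expressions. Let $\Delta_\fN$ and $\Delta_\fP$ be the Vandermonde determinants of the $z_I$ and of the $z_i$. Number the points of each kind by increasing level, and set
$$\Omega(\alpha,\alpha'):=\prod_k(\alpha_k-\alpha'_k)\prod_{k<l}(\alpha_k-\alpha'_l)(\alpha'_k-\alpha_l)=(-1)^{\binom r2}\prod(\alpha-\alpha').$$
Define $\Omega(\beta,\gamma)$ in the same way.

\begin{lem}\label{lem:X}
We have
$$X=\frac{\prod(v_Iz_I)\,\Delta_\fN^2\,\Omega(\alpha,\alpha')}{\prod(z_I-\alpha)\prod(z_I-\alpha')},\qquad \wt X=\frac{\omega\prod\bar v_i\prod\gamma}{\mu\wt\mu}\cdot\frac{\Delta_\fP^2\,\Omega(\beta,\gamma)}{\prod(z_i-\beta)\prod(z_i-\gamma)}.$$
\end{lem}

\begin{proof}
Set $[f_1,f_2]:=\big(f_1(z)f_2(z')-f_2(z)f_1(z')\big)/(z-z')$. Expanding in partial fractions gives
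$$[L_1,L_2]=\sum_{b,b'\in\fN\cup\{0\}}\frac{H_{bb'}}{(z-z_b)(z'-z_{b'})},\qquad [\wt L_1,\wt L_2]=\sum_{i,i'}\frac{\wt H_{ii'}}{(z-z_i)(z'-z_{i'})}.$$
Suppose that $f_1$ is a polynomial of degree $\ell$ with simple roots and leading coefficient $c$, and $f_2$ is a polynomial of degree at most $\ell$. Evaluation at the roots of $f_1$ diagonalizes $[f_1,f_2]$, with entries $f_1'f_2$. Hence its determinant in the monomial basis is $(-1)^{\binom\ell2}c^\ell\prod_{f_1(z)=0}f_2(z)$.

We apply this to $QL_1,QL_2$ with $Q=z\prod(z-z_I)$. The matrix $H$ with the index $\infty$ deleted represents $[QL_1,QL_2]$ in the basis $Q/(z-z_b)$, and this basis has determinant $\pm\Delta_\fN\prod z_I$. We also apply it to $Q\wt L_1,Q\wt L_2$ with $Q=\prod(z-z_i)$. Since the rows of $\wt H$ sum to zero, $\wt H$ with an index $i'$ deleted represents $[Q\wt L_1,Q\wt L_2]$ in the basis $Q/(z-z_i)-Q/(z-z_{i'})$, which has determinant $\pm\Delta_\fP$. Using \eqref{eq:L}, we obtain
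$${\det}'H=\frac{\omega^r\,\Omega(\alpha,\alpha')}{\Delta_\fN^2\prod z_I},\qquad {\det}'\wt H=\left(\frac{\mu\wt\mu}{\omega}\right)^{N-r-1}\frac{\prod\gamma\cdot\Omega(\beta,\gamma)}{\Delta_\fP^2}.$$
Finally, the residues of \eqref{eq:L} give
\begin{align*}
\prod u_Ig_Iv_I&=\omega^r\,\frac{\prod(z_I-\alpha)\prod(z_I-\alpha')}{\Delta_\fN^4\prod z_I},\\
\prod u_ig_i\bar v_i&=\left(\frac{\mu\wt\mu}{\omega}\right)^{N-r}\frac{\prod z_i\prod(z_i-\beta)\prod(z_i-\gamma)}{\Delta_\fP^4},
\end{align*}
and the lemma follows.
\end{proof}

\subsection{The order of each summand}
Fix $1\le j<N$. Define integers $e,f,d,d'$, which depend on $j$, by counting the points of level greater than $j$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
kind & $z_I$ & $z_i$ & $\alpha$ & $\alpha'$ & $\beta$ & $\gamma$\\
\hline
number & $e$ & $f$ & $e+d$ & $e-d'$ & $f-1+d'$ & $f-1-d$\\
\hline
\end{tabular}
\end{center}
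The last two entries follow from the others, since there are $e+f-1$ points $w_l^+$, and as many points $w_l^-$, with $l>j$. In particular, $h_j=1+d+d'$. Set $\sigma:=1$ if the particle $0$ is positive and $j\ge i_0$, set $\sigma:=-1$ if $\infty$ is positive and $j<i_\infty$, and set $\sigma:=0$ otherwise.

\begin{prop}\label{prop:order}
The summands of $\CA$ and $\CM$ in \eqref{eq:amp} are functions of $x$, and their orders in $x_j$ are
$$(d+\sigma)^2+(d'-\sigma)^2+h_j-1\qquad\text{and}\qquad(d-d'+2\sigma)^2+h_j-1$$
respectively. Both orders are non-negative, and each of them vanishes if and only if $d=d'=\sigma=0$.
\end{prop}

\begin{proof}
The functions $J_1,J_2,X,\wt X,\rho$ are homogeneous of degree zero in $z$. The order of $\omega$ is $d'$, and that of $\mu\wt\mu$ is $0$. By \eqref{eq:rule}, the orders of $J_1$ and $J_2$ are $-d(d+1)$ and $-d'(d'+1)$. Thus, $1/J$ has order $d^2+d'^2+h_j-1$. The order of $X$ is
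$$e+e(e-1)+(e+d)(e-d')-e(2e+d-d')=-dd',$$
and the order of $\wt X$ is
$$d'+(f-1-d)+f(f-1)+(f-1+d')(f-1-d)-f(2f-2+d'-d)=-dd'.$$
By \eqref{eq:four},
\begin{equation}\label{eq:rho}
\rho_0=\frac{v_{i_0}}{\bar v_{i_0}}\cdot\frac{m_{i_0}}{M}\cdot\big(z_{i_0}L_2(z_{i_0})\big)^{-2},\qquad \rho_\infty=\frac{p_{i_\infty}}{P}\cdot L_1(z_{i_\infty})^{-2}.
\end{equation}
So $\rho_0$ has order $h_j-2d'$ if $j\ge i_0$, and $\rho_\infty$ has order $h_j-2d$ if $j<i_\infty$. In the remaining cases their orders are $0$. Hence $\rho$ has order $\sigma^2+\sigma(d-d')$, and adding up gives the two formulae.

Since $d+d'=h_j-1\ge0$, each of the two orders vanishes exactly when $d+\sigma=d'-\sigma=0$. If $\sigma=1$ then $e=0$, so $d\ge0$. If $\sigma=-1$ then $e=r$, so $d\le0$. Thus, $d+\sigma=0$ forces $\sigma=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:factorization}}
By Proposition~\ref{prop:four} and Lemma~\ref{lem:J}, the system \eqref{eq:four} has finitely many solutions, all non-degenerate, for a Zariski dense set of $p$. Being symmetric in the solutions, $\CA/s$ and $\CM/s^2$ are rational in $p$. They are invariant under rescaling of $p$, and hence rational in $\eps$.

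By Proposition~\ref{prop:order}, the summand of a type $S$ is holomorphic near $x=0$, and so is a holomorphic function of the coordinates $y_j$ from the proof of Theorem~\ref{thm:realization}. Its sum over the solutions of $y_j^{h_j}=\eps_j$ is holomorphic in $\eps$. This proves the regularity at $\eps=0$.

(1) Set $\eps_j=0$ for $j\in Z$, or equivalently $x_j=0$ for $j\in Z$, and keep the other $\eps_j$ small and non-zero. Only the types with $d=d'=\sigma=0$ at all cuts contribute.

We have $\sigma\ne0$ at some cut exactly when the particle $0$ and the whole last cluster are positive, or $\infty$ and the whole first cluster are positive. In this case we define the factor of that cluster to be zero. Otherwise $i_\infty$ and $i_0$, when defined, belong to the first and the last cluster respectively.

A contributing type then amounts to an independent choice, in each cluster $C$, of $|\fN\cap C|$ points $\alpha$ and as many points $\alpha'$, such that the heights inside $C$ are positive. For such a type $h_j=1$ at all cuts. We claim that, once these choices are made, everything splits into local factors.

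By \eqref{eq:Yloc}, each $\eta_l^\pm$ is local to the cluster of $l$. The same holds for $\Theta_l$, $l\notin Z$. Indeed, the earlier clusters contribute equal factors to $\pi_l$ and $\pi_{l+1}$, and the later ones, if any, contribute $z_l^{-1}$ and $z_{l+1}^{-1}$. Thus, the equations $\Theta_l=\eps_l$ decouple. In the matrix defining $J_0$, the columns indexed by $Z$ become standard basis vectors. The remaining minor is block diagonal, so $J_0$ is a product of local factors. The same is true for $\prod(1-x_j)$, and for $\rho$ by \eqref{eq:L} and \eqref{eq:rho}.

It remains to consider $J_1,J_2,X,\wt X$. In their expressions, $\mu$ and $\wt\mu$ reduce to sums over the first cluster, and a difference of two points from different clusters reduces to its dominant term. Let $C$ be a cluster other than the last one. By the table with $d=d'=0$, the differences between the points of $C$ and the points of all later clusters contribute
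\begin{equation}\label{eq:cross}
\frac{\prod_Cz_I}{\prod_C\alpha},\qquad \frac{\prod_Cz_I}{\prod_C\alpha'},\qquad 1,\qquad \frac{\prod_Cz_i^2}{\prod_C\beta\prod_C\gamma}
\end{equation}
to $J_1,J_2,X,\wt X$ respectively, where $\prod_C$ runs over the points of $C$ only. So each of the four functions is a product over the clusters of homogeneous expressions in the points of one cluster. These expressions have degree zero, because the total degree and the orders at all cuts vanish. Hence they are local, which proves the claim.

Summing over the independent choices and over the solutions of the decoupled equations, we obtain the factorization near $\eps=0$. By (2), whose proof follows, a one-particle first or last cluster with suitable helicities has a non-zero constant factor. Any cluster with a non-zero factor can be completed to a configuration by one or two such clusters. Hence its factor is a rational function, and the factorization holds identically.

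(2) Let $Z=\{1,\dotsc,N-1\}$. The conditions $d=d'=\sigma=0$ for all $j$ can hold only if the helicities of $\infty,1$ are opposite and so are those of $N,0$. In that case $1,N\in\fP$, and exactly one type contributes: the one in which the points $\alpha$ and $\alpha'$ occupy the levels in $\fN$. All its heights are $1$, so it gives one solution, and $J_0=1$ at $x=0$.

Notice that $(\xi_j-\bar\xi_j)/|1-\xi_j|^2=\delta_j/|v_j|^2$ and $\prod_j\xi_j=-v_N/v_1$. Thus, Lemmas~\ref{lem:J} and \ref{lem:X} together with \eqref{eq:cross} give, at $x=0$,
\begin{gather*}
J_1=\prod_I\frac1{\bar\xi_I},\qquad J_2=\prod_I\xi_I,\qquad X=\prod_I\frac{v_I(\bar\xi_I-\xi_I)}{|1-\xi_I|^2}=\prod_I\frac{\bar\delta_I}{\bar v_I},\\
\wt X=\frac{\bar v_N}{v_1}\prod_I\frac1{\xi_I}\prod_{i\ne1,N}\frac{\bar v_i(\xi_i-\bar\xi_i)}{\xi_i|1-\xi_i|^2}=-\frac{\bar v_N}{v_N}\prod_{i\ne1,N}\frac{\delta_i}{v_i}.
\end{gather*}
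By \eqref{eq:rho}, $\rho_\infty=1$ and $\rho_0=v_N/\bar v_N$, and so $\rho^2\bar v_N/v_N=C_0$ in all cases. Therefore,
$$\frac{\CA}{s}=\frac{(-1)^N\rho^2}{\prod v_i\prod\bar v_I}\prod_I\frac{\bar\xi_I}{\xi_I},\qquad \frac{\CM}{s^2}=-\frac{\CA}{s}\cdot C_0\prod_{i\ne1,N}\frac{\delta_i}{v_i}\prod_I\frac{\bar\delta_I}{\bar v_I}.$$
These are the required formulae, because
$$\prod_{j=1}^{N-1}\frac{-1}{|q_j|^2}\prod_{j=2}^{N-1}\bar q_{j-1}q_j=\frac{(-1)^N}{v_1\bar v_N}\qquad\text{and}\qquad \frac{q_{j-1}\bar q_j}{\bar q_{j-1}q_j}=\frac{\bar\xi_j}{\xi_j}.$$
This completes the proof. \qed

\section{Afterword}

\subsection{The size of the omitted terms}
Proposition~\ref{prop:order} shows why the failure of (R) does not affect the amplitudes. If a gluon summand has positive order in $x_j$ then this order is at least $h_j$, so the summand is $O(\eps_j)$. For a graviton summand, $d-d'+2\sigma$ has the parity of $h_j-1$. Hence a positive order is at least $2h_j/3$, and the summand is $O(\eps_j^{2/3})$. The fractional powers cancel in the sum over each fiber of $\Tr$, so the corrections to both formulae of Theorem~\ref{thm:factorization} (2) are $O(\max_j\eps_j)$.

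\subsection{The assumptions}
The Hierarchy theorem uses the reality of the momenta and the positivity of the $p_i$, but no genericity. The later results require $q_{j-1}$ and $q_j$ to be linearly independent. If they are parallel then $\xi_j^+=\xi_j^-$, and we make no claim about the leading coefficients or the multiplicities of the solutions. The Factorization theorem concerns tree amplitudes in dimension four only.

\end{document}
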